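\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\NOR}{\mathsf{NOR}}
\newcommand{\Sipser}{\mathsf{Sipser}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bR}{\boldsymbol{R}}

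\title{A short proof of the average-case depth hierarchy theorem\\ for Boolean circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the average-case depth hierarchy theorem of Rossman, Servedio, and Tan. For their $n$-variable depth-$d$ formula $\Sipser_d$, we show that a circuit of depth $d-1$ and size $2^{n^{1/(5(d-1))}}$ is correct on at most a $1/2+n^{-1/(5(d-1))}$ fraction of the inputs.

The same argument gives both of their lower bounds against circuits of depth $d$, as well as H{\aa}stad's extension of the hierarchy to depth $\Omega(\log n/\log\log n)$.

The proof uses random projections, as the earlier ones do. It is shorter for two reasons. Its switching lemma is a direct induction with no encoding and no conditioning. And the structure of the projected formula need not be tracked, because after averaging, the surviving variables at each level are essentially an independent random sample of that level.
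\end{abstract}

\section{Introduction}\label{sec:intro}

Strong lower bounds for small-depth circuits have been known since the 1980s~\cite{Ajt83,FSS84,Yao85,Has86}. For the parity function their proofs are now textbook material, in the average case as well as the worst case. Lower bounds for functions that themselves have small depth have been harder to explain. Rossman, Servedio, and Tan~\cite{RST15} showed that circuits of depth $d-1$ and subexponential size cannot even weakly approximate a certain read-once formula of depth $d$. Their proof, and its later refinements~\cite{Has16,HRST17}, analyze a finely tuned random process with many stages.

In this paper we show that most of this analysis can be dispensed with. We prove the following theorem for the formula $\Sipser_d$ of~\cite{RST15}, whose definition is recalled in Section~\ref{sec:sipser}. Its parameter $m$ is the bottom fan-in. Throughout the paper $m$ exceeds a sufficiently large absolute constant.

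\begin{theorem}\label{thm:main}
Let $2\le d\le \frac{m}{100\log m}$, and let $n$ be the number of variables of $\Sipser_d$. If $C$ is a circuit of depth at most $d-1$ and size at most $2^{n^{1/(5(d-1))}}$, then for uniform $\bx\in\zo^n$,
\[
\Pr[C(\bx)=\Sipser_d(\bx)]\le \frac12+n^{-1/(5(d-1))}.
\]
The bound also holds for a depth-$d$ circuit of this size if its bottom fan-in is at most $\frac{\log n}{10(d-1)}$, or if its output gate is of the type opposite to that of $\Sipser_d$.
\end{theorem}

Since $\log n=\Theta(md)$, the hypothesis $d\le c\sqrt{\log n}/\log\log n$ of~\cite{RST15} gives $d=O(m/\log^2m)$. Their size bound is $2^{n^{1/(6(d-1))}}$ and their advantage is $n^{-\Omega(1/d)}$. So Theorem~\ref{thm:main} contains their main theorem and their two main lower bounds. With slightly different fan-ins we also reach the range of depths in~\cite{Has16,HRST17}.

\begin{theorem}\label{thm:deep}
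The conclusions of Theorem~\ref{thm:main} hold for the formula $\Sipser'_d$ of Section~\ref{sec:sipser} whenever $2\le d\le 2^{m/5}$, and in particular whenever $2\le d\le\frac{\log n}{10\log\log n}$.
\end{theorem}

\paragraph{Applications.} Two consequences of the hierarchy theorem are derived in~\cite{RST15}: a random oracle separates all levels of the polynomial hierarchy, and functions of logarithmic total influence need not be approximable by small circuits of constant depth. Those derivations apply to Theorem~\ref{thm:main} unchanged.

\subsection{Previous work}

The worst-case depth hierarchy is due to Sipser~\cite{Sip83}, with exponential bounds by Yao~\cite{Yao85} and H{\aa}stad~\cite{Has86}, who asked for an average-case version. O'Donnell and Wimmer~\cite{OW07} separated depth $3$ from depth $2$ on average. Rossman, Servedio, and Tan~\cite{RST15} settled the general question by means of random projections. H{\aa}stad~\cite{Has16} reworked their argument to allow $d\le c\log n/\log\log n$, with size $2^{O(n^{1/(5d)})}$ and advantage $O(n^{-1/(8d)})$. That proof and the joint journal version~\cite{HRST17} are the simplest we know of, and the closest to ours. Random projections have since been applied to small-distance connectivity~\cite{COST16} and to threshold circuits~\cite{HHTT23}.

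\subsection{Our main lower bound}

Both theorems follow from one statement in which the exact fan-ins play no role. Call a monotone read-once formula \emph{regular} if its leaves all have the same depth, its levels alternate between $\AND$ and $\OR$ with $\AND$ at the bottom, and gates on the same level have the same fan-in. A gate \emph{forces} its parent if it feeds $0$ to an $\AND$ or $1$ to an $\OR$. A regular formula $G$ on $n$ variables is \emph{$m$-skewed} if $\log n\le 2^{m/4}$ and, on a uniform input,
\begin{itemize}
\item every gate other than the output forces its parent with probability at most $2^{1-m}$, and
\item $G$ outputs $1$ with probability between $1/4$ and $3/4$.
\end{itemize}

\begin{theorem}[Main lower bound]\label{thm:general}
Let $G$ be an $m$-skewed formula of depth $d\ge2$. Let $C$ be a circuit of depth at most $d$ whose inputs are decision trees of depth at most $m/4$. Suppose that the output gate of $C$ is of the type opposite to that of $G$, and that $C$ has at most $2^{2^{m/4}}$ other gates. Then for uniform $\bx$,
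\[
\Pr[C(\bx)=G(\bx)]\le\frac12+\Big|\Pr[G(\bx)=1]-\frac12\Big|+3\cdot2^{-m/4}.
\]
\end{theorem}

The only outside result used in the proof is the Chernoff bound.

\section{Our techniques}\label{sec:techniques}

\subsection{Background: Lower bounds via random projections}

A projection substitutes, for each variable, either a constant or a literal in a new set of variables. In~\cite{RST15} there is one new variable for each bottom gate of the target, so that a projection removes one level of the target. Their framework, which we keep, asks three things of a random projection:
\begin{description}
\item[Property 1.] The approximating circuit loses a level, by a switching lemma.
\item[Property 2.] What is left of the target is still hard.
\item[Property 3.] Random values for the new variables produce a correctly distributed input.
\end{description}

In the earlier proofs a bottom gate has three possible fates. It may stay alive, it may be fixed to the value that does not force its parent, or, with a small and carefully chosen probability, it may be fixed to the value that does. The third outcome damages the target, but the switching lemma needs it. That lemma compares a bad restriction with a likelier one that satisfies certain terms, and to satisfy a term one may have to make a gate force its parent. Property~2 then requires control of both the damage and the numbers of live children through all the rounds. In~\cite{RST15} this is the role of the ``typical'' restrictions.

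\subsection{Our main technique: Comparing with the input distribution}

\paragraph{Two outcomes suffice.} We compare a bad projection with \emph{inputs}, and not with other projections. Each projection $\rho$ has a natural subcube $Q(\rho)$ containing its image. For a DNF $F$ of small width and an \emph{arbitrary} set $U$ of inputs, we prove that
\begin{equation}\label{eq:key}
\Pr\big[\,Q(\brho)\subseteq U\ \text{ and }\ \DT(F\circ\brho)\ge\ell\,\big]\le\delta^{\ell}\mu(U),
\end{equation}
where $\mu$ is the input distribution, $\DT$ is decision tree depth, and $\delta$ is small. The case $\ell=0$ is immediate from Property~3, and the rest follows by induction. A gate can force its parent under $\mu$ even if no projection ever fixes it to do so. We can therefore drop the third outcome.

\paragraph{Averaging replaces typicality.} Suppose that the live variables form an independent random sample of their level. The probability that a gate stays alive depends on its number of live children. But different gates have different children, so after averaging over the sample, the live gates are again independent, with a density that we can compute. We therefore bound the \emph{expected} agreement of the best circuit, level by level. No information about earlier rounds has to be kept.

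\paragraph{What is borrowed.} Projections and the framework above come from~\cite{RST15}. Generating a block from a random nonzero pattern and a single bit goes back to~\cite{OW07}, as does the case analysis in Proposition~\ref{prop:base}. Our switching lemma follows H{\aa}stad~\cite{Has86} in summing over the live part of a term, and the set $U$ takes the place of his conditioning. The step of satisfying the first surviving term is Razborov's~\cite{Raz95} (see also~\cite{Tha09}), and we complete the blocks of that term as in~\cite{RST15}. Switching arguments that work with a total assignment appear in~\cite{Kel21,Lyu22} for pseudorandom restrictions, and in~\cite{Man26} for a different family of projections. The level-by-level choice of fan-ins in $\Sipser'_d$ follows~\cite{Has16}. To our knowledge, inequality~(\ref{eq:key}), the removal of the third outcome, and the use of averaging in place of typicality are new.

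\section{Preliminaries}

\subsection{Basic tools}

By the Chernoff bound, a binomial random variable with mean $M$ is at most $0.9M$ with probability at most $e^{-M/200}$. We also use the inequalities $x\le-\ln(1-x)\le x/(1-x)$ and $e^x-1\le2x$ for $0\le x<1$. The symbol $\log$ denotes the logarithm to base $2$.

\subsection{Notation}

Circuits have $\AND$ and $\OR$ gates of unbounded fan-in, and any wire into a gate may be negated at no cost. Size is the number of gates, and depth is the largest number of gates on a path. A \emph{bottom gate} is one that has no gate among its inputs. We write $\DT(g)$ for the least depth of a decision tree for $g$. An $\OR$ of decision trees of depth $r$ is a DNF of width $r$ (each term has at most $r$ literals), and an $\AND$ of such trees is the negation of such a DNF.

Random variables are in boldface. Let $\mu_\theta^B$ be the distribution on $\zo^B$ whose coordinates are independently $1$ with probability $\theta$. A \emph{$\gamma$-random subset} contains each element independently with probability $\gamma$. Strings are compared coordinatewise. For $R\subseteq A$, we regard a string in $\zo^R$ as a string in $\zo^A$ by padding it with zeros.

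\section{The $\Sipser$ functions and their $\NOR$ form}\label{sec:sipser}

Let $G$ be a regular formula of depth $d$. Let $A_k$ be its set of nodes at distance $k$ from the output, so that $|A_d|=n$, and for $k<d$ let $w_k$ be their fan-in. Let $f_k:\zo^{A_k}\to\zo$ be the function obtained by treating the nodes of $A_k$ as variables and making every gate above them a $\NOR$. By De Morgan's laws, $G(x)=f_d(\overline x)$ if the output gate of $G$ is an $\AND$, and $G(x)=\neg f_d(\overline x)$ if it is an $\OR$. In either case, negating the variables and, if necessary, the circuit reduces Theorem~\ref{thm:general} to the case where \emph{the target is $f_d$ and the output gate of $C$ is an $\OR$}.

On a uniform input to $f_d$, a node of $A_k$ has value $1$ with probability $p_k$, where
\begin{equation}\label{eq:p}
p_d=\tfrac12,\qquad p_{k-1}=(1-p_k)^{w_{k-1}}.
\end{equation}
A $\NOR$ gate other than the output has value $1$ exactly when the corresponding gate of $G$ forces its parent. Also $\Pr[G(\bx)=1]$ is $p_0$ or $1-p_0$. Thus $G$ is $m$-skewed if and only if
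\begin{equation}\label{eq:skewed}
p_1,\dots,p_{d-1}\le2^{1-m},\qquad \tfrac14\le p_0\le\tfrac34,\qquad \log n\le2^{m/4}.
\end{equation}

Both of our target formulas have $w_{d-1}=m$.
\begin{itemize}
\item The formula $\Sipser_d$ of~\cite{RST15} has $w_1=\dots=w_{d-2}=w:=\lfloor m2^m\ln2\rfloor$. Its top fan-in $w_0$ is a particular integer close to $2^m\ln2$, specified in Appendix~\ref{app}.
\item In $\Sipser'_d$, for $k=d-2,\dots,1$ in turn, $w_k$ is the least integer that makes $p_k\le2^{-m}$. Then $w_0$ is the least integer that makes $p_0\le1/2$.
\end{itemize}

\begin{lemma}\label{lem:numbers}
The formulas $\Sipser_d$ for $2\le d\le\frac m{100\log m}$ and $\Sipser'_d$ for $2\le d\le2^{m/5}$ are $m$-skewed. They satisfy $|p_0-\frac12|=O(2^{-0.23m})$ and $2^{m(d-1)}\le n\le(m2^m)^{d-1}$.
\end{lemma}

This is a calculation with the recurrence~(\ref{eq:p}), which we carry out in Appendix~\ref{app}.

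\section{Setup and outline of the proof}\label{sec:setup}

\subsection{Parameters}

Fix an $m$-skewed formula, and set
\[
t=2^{-m/2},\qquad q=2^{-m/3},\qquad s=\lceil2^{m/4}\rceil.
\]
Here $t$ is the bias of a live variable, $q$ bounds the probability that a gate stays alive, and $s$ bounds the depth of the decision trees. The bias and the tree depth at level $k$ are
\[
(\theta_k,r_k)=(t,s)\quad\text{for }1\le k\le d-1,\qquad(\theta_d,r_d)=(1/2,\lfloor m/4\rfloor).
\]
In both cases $r_k\le s$ and
\begin{equation}\label{eq:delta}
8qr_k(1-\theta_k)^{-r_k}=O(m2^{-m/12})\le1/4.
\end{equation}

\subsection{The random projection}

\begin{definition}\label{def:proj}
Let $0<\theta<1$, and let a finite set $B$ be partitioned into \emph{blocks} $B_a$, $a\in A$. Suppose that
\[
q_a:=(1-\theta)^{|B_a|}/t\le q\qquad\text{for all }a\in A,
\]
so that in particular no block is empty. The random projection $\brho=(\bz,\bL)$ consists of the following independent choices. For each $a\in A$,
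\begin{itemize}
\item draw a \emph{pattern} $\bz_a$ from $\mu_\theta^{B_a}$ conditioned on being nonzero, and
\item put $a$ in the set $\bL$ of \emph{live} blocks with probability $q_a$.
\end{itemize}
An outcome $\rho=(z,L)$ acts as the map $\rho:\zo^L\to\zo^B$ whose $a$-th block is
\[
\rho(y)_a=\begin{cases}0^{B_a}&\text{if $a\in L$ and $y_a=1$,}\\ z_a&\text{otherwise.}\end{cases}
\]
\end{definition}

Note that each coordinate of $\rho(y)$ is either a constant or a literal $\overline y_a$.

\subsection{Outline}

For $1\le k\le d$, a \emph{$k$-circuit} is a circuit of depth at most $k$ whose inputs are decision trees of depth at most $r_k$, whose output gate is an $\OR$, and which has at most $2^s$ other gates. For $R\subseteq A_k$ define
\[
\agr_k(R)=\max_{C}\ \Pr_{\bx\sim\mu_{\theta_k}^R}[C(\bx)=f_k(\bx)],
\]
where $C$ ranges over the $k$-circuits on $\zo^R$. Let $\bR_k$ be a $(p_k/\theta_k)$-random subset of $A_k$, and put
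\[
\alpha_k=\E[\agr_k(\bR_k)].
\]
Since $\bR_d=A_d$ and $\theta_d=1/2$, the probability in Theorem~\ref{thm:general} is at most $\alpha_d$. Sections~\ref{sec:complete}, \ref{sec:switch}, and~\ref{sec:target} establish Properties 3, 1, and 2 respectively, and conclude that $\alpha_k\le\alpha_{k-1}+2^{1-s}$. Section~\ref{sec:final} bounds $\alpha_1$.

\section{The projection completes to the product distribution}\label{sec:complete}

\begin{lemma}\label{lem:complete}
Draw $\brho=(\bz,\bL)$ as in Definition~\ref{def:proj}, and then draw $\by\sim\mu_t^{\bL}$. Then $\brho(\by)\sim\mu_\theta^B$.
\end{lemma}

\begin{proof}
The blocks of $\brho(\by)$ are independent. Block $a$ is zero with probability $q_at=(1-\theta)^{|B_a|}$, as it is under $\mu_\theta^B$. This event is independent of $\bz_a$. When it fails, the block equals $\bz_a$, which has the correct conditional distribution.
\end{proof}

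\section{The approximator loses a level}\label{sec:switch}

\subsection{The projection switching lemma}

\begin{proposition}\label{prop:switch}
Let $\brho$ be as in Definition~\ref{def:proj}, let $F$ be a DNF on $\zo^B$ of width at most $r$, where $r\ge1$, and let $\delta=8qr(1-\theta)^{-r}$. If $\delta\le1$, then $\Pr[\DT(F\circ\brho)\ge\ell]\le\delta^\ell$ for every integer $\ell$.
\end{proposition}

\begin{proof}
Write $\mu$ for the $\theta$-biased product measure on any set of coordinates. The subcube
\[
Q(\rho)=\{x\in\zo^B:\ x_a\le z_a\text{ for }a\in L,\ \ x_a=z_a\text{ for }a\notin L\}
\]
contains the image of $\rho$. We prove~(\ref{eq:key}), that is,
\[
\Pr\big[\,Q(\brho)\subseteq U\text{ and }\DT(F\circ\brho)\ge\ell\,\big]\le\delta^\ell\mu(U)\qquad\text{for every }U\subseteq\zo^B,
\]
by induction on $\ell$, for all systems of blocks and all $F$ at once. The proposition is the case $U=\zo^B$. For $\ell\le0$, Lemma~\ref{lem:complete} gives $\Pr[Q(\brho)\subseteq U]\le\Pr[\brho(\by)\in U]=\mu(U)\le\delta^\ell\mu(U)$.

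Let $\ell\ge1$, and order the terms of $F$. For a term $T$, let $U_T$ be the set of those $x\in U$ whose first satisfied term is $T$. These sets are disjoint. Let $A(T)\subseteq A$ index the at most $r$ blocks that $T$ mentions. For a partial assignment $v$, let $v^T$ be $v$ with every coordinate that occurs negated in $T$ reset to $0$.

\medskip\noindent\emph{Removing one term.} Suppose that $\rho=(z,L)$ satisfies $Q(\rho)\subseteq U$ and $\DT(F\circ\rho)\ge\ell$. Then $F$ is not constant on $Q(\rho)$. Let $T$ be the first term that is satisfied by some point $x^*\in Q(\rho)$, and let $J=A(T)\cap L$. The literals of $T$ in blocks outside $J$ are constant on $Q(\rho)$, hence true on all of it. In particular $J\ne\emptyset$. Let $v=(z_a)_{a\in J}$, and let $\rho'$ be the part of $\rho$ on the blocks outside $J$. We claim:
\begin{enumerate}
\item[(i)] $Q(\rho')\subseteq U'$, where $U'=\{x':(v^T,x')\in U_T\}$.
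\item[(ii)] For some $b\in\zo^J$ we have $\DT(F'\circ\rho')\ge\ell-|J|$, where $F'$ is obtained from $F$ by fixing each block $a\in J$ to zero if $b_a=1$, and to $v_a$ if $b_a=0$.
\end{enumerate}
For (i), let $x'\in Q(\rho')$. The point $(v^T,x')$ lies in $Q(\rho)$, so it lies in $U$ and satisfies no term before $T$. Within the blocks of $J$, it satisfies the negative literals of $T$ by construction. It satisfies each positive literal $x_i$ there because $v_i\ge x^*_i=1$, and $i$ is not reset since $T$ is satisfiable. This proves~(i). If (ii) failed, we could compute $F\circ\rho$ in depth less than $\ell$ by first querying $y_a$ for all $a\in J$.

\medskip\noindent\emph{The union bound.} Now fix any term $T$, nonempty $J\subseteq A(T)$, string $b\in\zo^J$, and assignment $v$ to the blocks of $J$. These determine $U'$ and $F'$. Under $\mu$, block $a$ is nonzero with probability $1-q_at\ge1/2$, so
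\[
\Pr[J\subseteq\bL\text{ and }(\bz_a)_{a\in J}=v]\le(2q)^{|J|}\mu(v).
\]
The projection $\brho'$ on the other blocks is independent of this event. By induction, it satisfies both $Q(\brho')\subseteq U'$ and $\DT(F'\circ\brho')\ge\ell-|J|$ with probability at most $\delta^{\ell-|J|}\mu(U')$.

We first sum over $v$. Let $N$ be the set of coordinates in the blocks of $J$ that occur negated in $T$. Under a product measure, resetting these coordinates to $0$ has the same effect as conditioning them to be $0$. Hence
\[
\sum_v\mu(v)\mu(U')=\Pr_{\bx\sim\mu}[\bx\in U_T\mid\bx_N=0]\le(1-\theta)^{-r}\mu(U_T).
\]
Summing next over $b$, $J$, and $T$, we bound the probability in~(\ref{eq:key}) by
\[
\delta^\ell(1-\theta)^{-r}\sum_T\mu(U_T)\sum_{\emptyset\ne J\subseteq A(T)}\Big(\frac{4q}\delta\Big)^{|J|}
\ \le\ \delta^\ell\mu(U)\cdot(1-\theta)^{-r}\big(e^{4qr/\delta}-1\big).
\]
Since $4qr/\delta=(1-\theta)^r/2$, we have $e^{4qr/\delta}-1\le(1-\theta)^r$, and the induction is complete.
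\end{proof}

\subsection{From $k$-circuits to $(k-1)$-circuits}

Let $2\le k\le d$. Given $R\subseteq A_k$ and $a\in A_{k-1}$, let $B_a$ be the set of children of $a$ that lie in $R$, and let $q_a=(1-\theta_k)^{|B_a|}/t$.

\begin{proposition}\label{prop:reduce}
Suppose that $q_a\le q$ for all $a\in A_{k-1}$, and let $\bL$ contain each $a$ independently with probability $q_a$. Then $\agr_k(R)\le\E[\agr_{k-1}(\bL)]+2^{-s}$.
\end{proposition}

\begin{proof}
Let $\brho=(\bz,\bL)$ be the random projection for these blocks, with $\theta=\theta_k$. The patterns are nonzero, so the $\NOR$ of block $a$ of $\brho(y)$ is $y_a$ if $a\in\bL$, and $0$ otherwise. Thus $f_k(\brho(y))=f_{k-1}(y)$. By Lemma~\ref{lem:complete}, every $k$-circuit $C$ on $\zo^R$ satisfies
\begin{equation}\label{eq:transfer}
\Pr_{\bx\sim\mu_{\theta_k}^R}[C(\bx)=f_k(\bx)]=\E_{\brho}\ \Pr_{\by\sim\mu_t^{\bL}}[C(\brho(\by))=f_{k-1}(\by)].
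\end{equation}
Each input tree of $C$, composed with $\brho$, is a tree of depth at most $r_k\le s$. Each bottom gate of $C$ computes a DNF of width $r_k$ or the negation of one. By Proposition~\ref{prop:switch} and~(\ref{eq:delta}), except with probability $2^s4^{-s}$, every bottom gate other than the output also becomes a tree of depth at most~$s$. Replacing these gates by their trees gives a $(k-1)$-circuit for $C\circ\brho$, because any path with $k$ gates starts at one of them. In that case the inner probability in~(\ref{eq:transfer}) is at most $\agr_{k-1}(\bL)$.
\end{proof}

\section{The target keeps its distribution}\label{sec:target}

We now take $R=\bR_k$, so that the blocks $\bB_a$ and the numbers $\bq_a$ are random. Let $\eps=\exp(-2^{m/2})$.

\begin{lemma}\label{lem:live}
Let $2\le k\le d$. The variables $\bq_a$, $a\in A_{k-1}$, are independent, with $\E[\bq_a]=p_{k-1}/t$ and $\Pr[\bq_a>q]\le\eps$.
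\end{lemma}

\begin{proof}
Distinct gates have disjoint sets of children, which gives independence. Each child of $a$ independently contributes a factor $1-\theta_k$ to $t\bq_a$ with probability $p_k/\theta_k$, and a factor $1$ otherwise. So $\E[t\bq_a]=(1-p_k)^{w_{k-1}}=p_{k-1}$.

If $k=d$, then $\bq_a$ is the constant $p_{d-1}/t\le q$. If $k<d$, then $|\bB_a|$ is binomial with mean $M=w_{k-1}p_k/t$, and by (\ref{eq:p}) and~(\ref{eq:skewed}),
\[
tM=w_{k-1}p_k\ge(1-p_k)\ln(1/p_{k-1})\ge0.69m.
\]
The event $\bq_a>q$ implies $e^{-t|\bB_a|}>qt=2^{-5m/6}$, and therefore $t|\bB_a|<0.58m\le0.9\,tM$. By the Chernoff bound its probability is at most $e^{-M/200}\le\eps$.
\end{proof}

\begin{proposition}\label{prop:step}
For $2\le k\le d$ we have $\alpha_k\le\alpha_{k-1}+2^{1-s}$.
\end{proposition}

\begin{proof}
Given $\bR_k$, let $\bL$ contain each $a\in A_{k-1}$ independently with probability $\min\{\bq_a,1\}$. The hypothesis of Proposition~\ref{prop:reduce} fails with probability at most $n\eps$, so
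\[
\alpha_k\le\E[\agr_{k-1}(\bL)]+2^{-s}+n\eps.
\]
Since the $\bq_a$ are independent, the events $a\in\bL$ remain independent when we average over $\bR_k$. Each has probability $\E[\min\{\bq_a,1\}]$. This is within $\eps/t$ of $\E[\bq_a]=p_{k-1}/t$, because $\bq_a\le1/t$ always and $\Pr[\bq_a>1]\le\eps$. Hence $\bL$ is within total variation distance $n\eps/t$ of $\bR_{k-1}$, and $\E[\agr_{k-1}(\bL)]\le\alpha_{k-1}+n\eps/t$. Finally, $n\le2^s$ gives $n\eps+n\eps/t\le2^{-s}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

\subsection{The last level}

\begin{proposition}\label{prop:base}
$\alpha_1\le\frac12+|p_0-\frac12|+st+\sqrt{2t}$.
\end{proposition}

\begin{proof}
Fix $R\subseteq A_1$ and let $\bx\sim\mu_t^R$. The function $f_1$ accepts only the zero string, which has probability $\beta=(1-t)^{|R|}$. A $1$-circuit $C$ is an $\OR$ of trees of depth at most $s$. If $C$ rejects the zero string, it errs with probability at least $\beta$. Otherwise one of its trees accepts the zero string. With probability at least $1-st$, the input $\bx$ follows the same path in that tree, so $C$ errs with probability at least $1-st-\beta$. In both cases the agreement is at most $\frac12+|\beta-\frac12|+st$.

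Now let $\bbeta=(1-t)^{|\bR_1|}$. As in Lemma~\ref{lem:live}, $\E[\bbeta]=(1-p_1)^{w_0}=p_0$. The map $j\mapsto(1-t)^j$ is $t$-Lipschitz on the nonnegative integers, so
\[
\Var[\bbeta]\le t^2\Var\big[|\bR_1|\big]\le t\,w_0p_1\le t\ln(1/p_0)\le2t.
\]
Therefore $\E|\bbeta-\frac12|\le|p_0-\frac12|+\sqrt{2t}$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By (\ref{eq:p}) and~(\ref{eq:skewed}), the fan-ins $w_1,\dots,w_{d-1}$ are at least $2$, so $d-1\le\log n\le s$. Propositions~\ref{prop:step} and~\ref{prop:base} give
\[
\alpha_d\le\tfrac12+|p_0-\tfrac12|+st+\sqrt{2t}+s2^{1-s}\le\tfrac12+|p_0-\tfrac12|+3\cdot2^{-m/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:deep}]
By Lemma~\ref{lem:numbers}, the target is $m$-skewed, $n^{1/(5(d-1))}\le2^{0.21m}$, and $\frac{\log n}{10(d-1)}\le m/4$. In particular $C$ has at most $2^{2^{m/4}}$ gates. Theorem~\ref{thm:general} applies in each of the three cases:
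\begin{itemize}
\item If $C$ has depth $d$ and the opposite output gate, it applies directly.
\item If $C$ has depth at most $d-1$, add an output gate of the required type with fan-in one.
\item If $C$ has depth $d$ and bottom fan-in at most $m/4$, regard its bottom gates as decision trees, and then add an output gate in the same way.
\end{itemize}
So the agreement is at most $\frac12+O(2^{-0.23m})\le\frac12+2^{-0.21m}\le\frac12+n^{-1/(5(d-1))}$.

For the last clause of Theorem~\ref{thm:deep}, the formula $\Sipser'_d$ has $d\le\log n\le2md$ for every $d\ge2$ (see Appendix~\ref{app}). Hence $d>2^{m/5}$ would imply $\log n/\log\log n<10d$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:numbers}}\label{app}

All implied constants below are absolute.

\paragraph{The formula $\Sipser'_d$.} By minimality of the fan-ins, $2^{-m}(1-2^{-m})\le p_k\le2^{-m}$ for $1\le k\le d-1$, and $\frac12(1-2^{-m})\le p_0\le\frac12$. By~(\ref{eq:p}) it follows that $w_k=(1+o(1))m2^m\ln2$ for $1\le k\le d-2$, and that $w_0=(1+o(1))2^m\ln2$. These estimates are uniform over all $d\ge2$.

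\paragraph{The formula $\Sipser_d$.} With $t=2^{-m/2}$ and $\lambda=(\log w)^{3/2}/w^{5/4}$, let
\[
u_{d-1}=2^{-m}-\lambda,\qquad u_{k-1}=(1-u_k/t)^{tw}-\lambda\quad(2\le k\le d-1).
\]
The top fan-in chosen in~\cite{RST15} is the least integer $w_0$ with $(1-u_1/t)^{tw_0}\le1/2$. (Our $t$ and $u_k$ are their $q$ and $qt_k$.) We estimate the sequences $p_k$ and $u_k$ together.

Suppose that $u=2^{-m}(1+\eta)$ with $|\eta|\le2^{-0.23m}$, and let $\sigma\in\{1,t\}$. Then
\[
\sigma w\ln(1-u/\sigma)=-uw\big(1+O(2^{-m/2})\big)=-m\ln2-\eta m\ln2+O(m2^{-m/2}).
\]
Hence $(1-u/\sigma)^{\sigma w}=2^{-m}(1+\eta')$ with $|\eta'|\le m|\eta|+O(m2^{-m/2})$. Also $2^m\lambda=O(m^{1/4}2^{-m/4})$. Write the $k$-th term of either sequence as $2^{-m}(1+\eta_k)$. We obtain
\[
|\eta_{d-1}|\le m2^{-m/4},\qquad|\eta_{k-1}|\le m|\eta_k|+m2^{-m/4}\quad\text{provided that }|\eta_k|\le2^{-0.23m}.
\]
Since $(2m)^d\le m^{2d}\le2^{m/50}$, downward induction gives $|\eta_k|\le(2m)^{d-k}2^{-m/4}\le2^{-0.23m}$ for $1\le k\le d-1$. In particular $p_k\le2^{1-m}$ for these $k$. Moreover,
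\[
w_0=\Big\lceil\frac{\ln2}{-t\ln(1-u_1/t)}\Big\rceil=\big(1+O(2^{-0.23m})\big)2^m\ln2,
\qquad p_0=(1-p_1)^{w_0}=\tfrac12+O(2^{-0.23m}).
\]

\paragraph{The number of variables.} For both formulas, $n$ is the product of the $d-1$ numbers $mw_0,w_1,\dots,w_{d-2}$, each of which lies between $2^m$ and $m2^m$. So $2^{m(d-1)}\le n\le(m2^m)^{d-1}$, and $d\le\log n\le2md$. In the stated ranges of $d$ this gives $\log n\le2^{m/4}$, which completes the verification of~(\ref{eq:skewed}). \qed

\end{document}
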